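\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}

\begin{document}

\title{The Davenport Constant of $C_2\oplus C_2\oplus C_{2m}\oplus C_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$. The Davenport constant $\D(G)$ is the largest length of a minimal zero-sum sequence over $G$. It is at least $\D^*(G)=1+\sum_i(n_i-1)$, and deciding when equality holds has been an open problem since the 1960s. Equality is known for $C_2\oplus C_{2m}\oplus C_{2n}$ and $C_2^3\oplus C_{2n}$, and it fails for $C_2^3\oplus C_{2n}^2$ when $n\geq 3$ is odd. We settle the rank four family lying between these, showing that $\D(C_2^2\oplus C_{2m}\oplus C_{2n})=2m+2n+1$ for all $m\mid n$. Consequently, $\D(G)=\D^*(G)$ whenever $G$ has rank at most four and $2G$ has rank at most two, and four cannot be replaced by five. The proof combines the structure of the longest minimal zero-sum sequences in rank two with a polynomial argument.
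\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection*{Notation}
Intervals are discrete, and $C_n$ is a cyclic group of order $n$. Let $G$ be a finite abelian group. A sequence over $G$ is written $S=g_1\bdot\ldots\bdot g_\ell$, with length $|S|=\ell$ and sum $\sigma(S)$, and $g^{[k]}$ stands for $k$ copies of $g$. Subsequences $A\mid S$ are specified by their positions and may be empty. We call $S$ \textbf{zero-sum free} if no nonempty subsequence has sum zero, and a \textbf{minimal zero-sum} sequence if $S$ itself is the only one that does. The largest lengths of such sequences are $\dd(G)$ and $\D(G)=\dd(G)+1$, respectively. For $W$ zero-sum free, let
$$H(W)=\{y\in G:\; W\bdot y\mbox{ is zero-sum free}\}.$$
A function $f:G\to\F_p$ has \textbf{degree} at most $j$ if it is annihilated by every product of $j+1$ operators $\Delta_z$, where $\Delta_zf(y)=f(y+z)-f(y)$. The symbol $\sd$ denotes symmetric difference.

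\subsection*{Background}
For $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, repeating each basis element $n_i-1$ times shows that
$$\D(G)\geq \D^*(G):=1+\sum_{i=1}^r(n_i-1).$$
Olson \cite{Ol} and Kruyswijk (see \cite{vEB}) proved equality for $p$-groups and in rank at most two. In rank three, equality is conjectured. Van Emde Boas \cite{vEB} reduced the case $C_2\oplus C_{2m}\oplus C_{2n}$ to a property of rank two groups that has since been established (see \cite[Theorem 2.7]{GiS}), and further families were recently obtained by Pop, Rad and \c{T}urca\c{s} \cite{PRT}.

In rank four, equality can fail \cite{GS}, and positive results are scarce. Apart from $p$-groups, the families known to us are $P\oplus C_n$ with $P$ a $p$-group and $\D(P)$ at most the $p$-part of $n$ \cite{vEB}, Baayen's groups $C_2^3\oplus C_{2n}$ \cite{Ba}, and $C_n^4$ for sufficiently large $n$ \cite{GGWZ}. In rank five, Geroldinger and Schneider showed that $\D(G)>\D^*(G)$ for $G=C_2^4\oplus C_{2n}$ and $G=C_2^3\oplus C_{2n}^2$ when $n\geq 3$ is odd \cite{GS} \cite[Theorem 3.1]{GLP}. Thus, for the groups $C_2^r\oplus C_{2m}\oplus C_{2n}$, equality always holds when $r\leq 1$ and can fail when $r\geq 3$. For $r=2$, the results just listed require $m$ to be a power of two. Our main theorem removes all restrictions.

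\begin{theorem}\label{thm-main}
Let $m,\,n\geq 1$ with $m\mid n$. Then
$$\D(C_2\oplus C_2\oplus C_{2m}\oplus C_{2n})=2m+2n+1.$$
\end{theorem}

\begin{corollary}\label{cor-rank}
If $G$ has rank at most four and $2G$ has rank at most two, then $\D(G)=\D^*(G)$.
\end{corollary}

\begin{corollary}\label{cor-iff}
Let $n\geq 3$ be odd and $G=C_2^r\oplus C_{2n}^2$. Then $\D(G)=\D^*(G)$ if and only if $r\leq 2$.
\end{corollary}

We use the inductive method with the subgroup $2G$. A counterexample may split into one block too few for this method to conclude. In that event, however, the block sums form a longest minimal zero-sum sequence over $2G$, and these have been classified. Section \ref{sec-two} turns the classification into a polynomial of small degree vanishing on the sums of many overlapping blocks. Section \ref{sec-red} reduces the problem to three subsets of $G/2G$, and Section \ref{sec-gen} shows that the polynomial cannot exist for any of them. When $m\mid 6$, the polynomial is not always available, and Section \ref{sec-small} supplies the missing arguments.

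The use of group algebras is Olson's, and comparing decompositions by exchanging terms between blocks is a standard device \cite{GGG,Sch}. Polynomials separating the empty set from the other zero-sums in a quotient were studied in \cite{PRT} for $p$-group kernels, and we borrow the word separator from there.

\section{Long Zero-Sum Free Sequences in Rank Two}\label{sec-two}

Throughout, $K=C_m\oplus C_n$ with $2\leq m\mid n$, and $d=\dd(K)=m+n-2$. We need two known results. The first is a weak form of the classification due to Gao, Geroldinger, Grynkiewicz, Reiher and Schmid \cite{GGG,Re,Sch}; see also \cite[Chapter 4]{GGZ}.

\begin{known}\label{thm-B}
Every minimal zero-sum sequence of length $d+1$ over $K$ has the form $g^{[a-1]}\bdot t_1\bdot\ldots\bdot t_b$ with $t_i=h+x_ig$ and $x_i\in\Z$, where $\{g,h\}$ generates $K$ and $a,\,b$ are positive multiples of $m$.
\end{known}

The second is the equality $\nu=\dd-1$ for the invariant of van Emde Boas \cite{vEB,Gao}. For cyclic groups, it follows from the fact that all terms of a longest minimal zero-sum sequence are equal. For rank two, see \cite[Theorem 3.4.11]{GGZ} and the account in \cite{GY}.

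\begin{known}\label{thm-nu}
Let $K'$ be a nontrivial group of rank at most two, and let $W$ be zero-sum free over $K'$ with $|W|=\dd(K')-1$. Then some homomorphism $\Lambda:K'\to\QZ$ takes a constant value $\gamma\neq 0$ on $H(W)$.
\end{known}

If $P$ is an abelian $p$-group and $I$ is the augmentation ideal of $\F_p[P]$, then $I^{\dd(P)+1}=0$ \cite{Ol}. Since $\Delta_z$ corresponds to multiplication by $X^z-1$, we obtain the following.

\begin{lemma}\label{lem-deg}
If $F\in I^{\dd(P)-j}$, then the coefficient of $X^{-y}$ in $F$ is a function of $y\in P$ of degree at most $j$.
\end{lemma}

Say that $W$ is \textbf{extendable of defect $j$} if it arises from a sequence $S$ as in Theorem \ref{thm-B} by deleting $j+1$ terms. Given such a $W$ and a divisor $q>1$ of $m$, set $K'=qK$. Note that $d=q\,\dd(K')+2q-2$, and that $(g,h)$ is a basis modulo $K'$. Remove from $W$ a maximal family of disjoint $q$-term subsequences with sum in $K'$. Let $W_1$ be the sequence of their sums, regarded over $K'$, let $W_0$ be what remains, and set $\delta=\dd(K')-|W_1|\geq 0$. We call this a \textbf{$q$-decomposition}. Now $W_0$ contains at most $q-1$ copies of $g$ and, by the Erd\H{o}s--Ginzburg--Ziv Theorem, at most $2q-2$ terms $t_i$. Hence
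\begin{equation}\label{eq-length}
|W_0|=q\delta+2q-2-j\leq 3q-3.
\end{equation}
A \textbf{completion} of $y\in K$ is a subsequence $A\mid W_0$ with $y+\sigma(A)\in K'$. If $y\in H(W)$, then $y+\sigma(A)\in H(W_1)$. When $\delta=1$, we apply Theorem \ref{thm-nu} to $W_1$ and extend $\Lambda$ to $K$, so that
\begin{equation}\label{eq-Lambda}
\Lambda(\sigma(A))=\gamma-\Lambda(y)\quad\mbox{for every completion $A$ of $y\in H(W)$.}
\end{equation}

\begin{proposition}\label{prop-poly}
In this setting, let $q$ be a power of the prime $p$. If $\delta=0$ or $j<q$, then there is a function $f:K/K'\to\F_p$ of degree at most $j$ with $f(0)\neq 0$ which vanishes on the image of $H(W)$.
\end{proposition}

\begin{proof}
If $\delta=0$, then $H(W_1)=\emptyset$. Thus the elements of $H(W)$ have no completions, while $0$ has only the empty one, and we apply Lemma \ref{lem-deg} to $\prod_{w}(1-X^w)\in\F_p[K/K']$, the product running over the terms of $W_0$. By \eqref{eq-length}, we may now assume $\delta=1$ and $j<q$.

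\subsection*{Claim A} The terms of $W_0$ can be given integer weights $c(w)$ such that all completions of any one $y\in H(W)$ have the same total weight, and every nonempty completion of $0$ has weight $q$.

\smallskip
Granting this, let $f(y)=\sum_A(-1)^{|A|}\binom{c(A)}{q}$, summed over the completions of $y$. This is the coefficient of $X^{-y}Y^q$ in
$$\prod_w\big(1-X^w(1+Y)^{c(w)}\big)\in (I,Y)^{3q-2-j}\subseteq \F_p[K/K'][[Y]],$$
so $f$ has degree at most $j$ by Lemma \ref{lem-deg}. The coefficient of $Y^0$ lies in $I^{3q-2-j}=0$, whence $\sum_A(-1)^{|A|}=0$ in $\F_p$ for every $y$. Claim A then gives $f=0$ on $H(W)$ and $f(0)=-1$.

It remains to prove Claim A. Let $S_0$ be obtained from $S$ by deleting the $q$-term subsequences removed from $W$. Then $|S_0|=3q-1$ and $\sigma(S_0)\in K'$, so $S_0$ has either $2q$ or $q$ terms $t_i$. If a proper, nonempty subsequence of $S_0$ has sum in $K'$, then this sum lies in $H(W_1)$ and has $\Lambda$-value $\gamma$. Set $\beta=\Lambda(qg)$.

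We first record an exchange argument, valid when $\beta\neq 0$. Let $1\leq k<N$, and suppose each $k$-subset $J\subseteq[1,N]$ has an $a_J\in[0,q-1]$ such that the class of $a_Jg+\sum_{i\in J}t_i$ modulo $K'\cap\ker\Lambda$ is independent of $J$. If $J'$ arises from $J$ on replacing $i$ by $i'$, then $z=a_{J'}-a_J$ satisfies $|z|<q$ and $t_i-t_{i'}-zg\in K'\cap\ker\Lambda$. As $\beta\neq 0$, these conditions determine $z$ from $i$ and $i'$ alone. The three exchanges among any three indices occur among three suitable $k$-subsets, so the numbers $z$ are additive. We may therefore adjust the $x_i$ modulo $q$ so that $z=x_i-x_{i'}$ always holds. Then $a_J+\sum_{i\in J}x_i$ is independent of $J$.

\subsection*{Case 1} $S_0=g^{[q-1]}\bdot t_1\bdot\ldots\bdot t_{2q}$. For each $q$-subset $J$, let $a_J\in[0,q-1]$ be congruent to $-\sum_{i\in J}x_i$ modulo $q$. Then
\begin{equation}\label{eq-J}
\Lambda\Big(a_Jg+\sum_{i\in J}t_i\Big)=\gamma.
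\end{equation}
If $\beta\neq 0$, use the exchange argument, and then reorder and translate $h$ by a multiple of $g$ so that $x_1\geq\ldots\geq x_{2q}$ and $x_q=0$. The constant $a_J+\sum_{i\in J}x_i$ is divisible by $q$. It is nonnegative for $J=[1,q]$ and less than $q$ for $J=[q+1,2q]$, so it is zero. The same two sets now show that all $x_i\leq 0$ and $\sum_i|x_i|\leq q-1$.

Whether or not $\beta=0$, it follows from \eqref{eq-J} that $\Lambda(t_i)=\theta+x_i\Lambda(g)$ for some $\theta$ with $q\theta=\gamma$. For $A\mid W_0$ consisting of $a$ copies of $g$ and the $t_i$ with $i\in J$, put $\xi=a+\sum_{i\in J}x_i$ and $k=|J|\leq 2q-2$. Then $\Lambda(\sigma(A))=\xi\Lambda(g)+k\theta$. By \eqref{eq-Lambda}, the pairs $(\xi,k)$ of two completions of $y\in H(W)$ differ by $q(\epsilon_1,\epsilon_2)$, where $|\epsilon_2|\leq 1$ and $\epsilon_1\beta+\epsilon_2\gamma=0$.

If $\beta=0$, then $\epsilon_2=0$, and $c(A)=k$ works. If $\beta\neq 0$, then $|\xi|<q$, so $|\epsilon_1|\leq 1$ and $(\epsilon_1,\epsilon_2)$ is a multiple of $(1,1)$ or $(1,-1)$. Were it $\pm(1,1)$, some completion would have $\xi>0$ and $k\geq q$. Deleting from it $q$ terms $t_i$, each together with $|x_i|$ copies of $g$, would produce the forbidden difference $q(0,1)$. Thus $c(A)=\xi+k$ works.

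\subsection*{Case 2} $S_0=g^{[2q-1]}\bdot t_1\bdot\ldots\bdot t_q$. As $j<q$, we must have $W_0=g^{[q-1]}\bdot t_1\bdot\ldots\bdot t_q$, and this is the only nonempty completion of $0$. Moreover, $\beta=\gamma=\Lambda(\sigma(W_0))$, so $\Lambda(t_1+\ldots+t_q)=\Lambda(g)$. We take $c(g)=1$ and require $\sum_ic(t_i)=1$. If $y\in H(W)$ lies in $\la g\ra+K'$, then \eqref{eq-Lambda} forces its two completions to be $g^{[a]}$ and $g^{[a-1]}\bdot t_1\bdot\ldots\bdot t_q$ with $a\geq 1$, which have equal weight. For any other $y\in H(W)$, the exchange argument applies to its completions, and yields the same differences $x_i-x_{i'}$ for every such $y$. Since $\sum_ix_i\equiv 1\pmod q$, we can take $c(t_i)=x_i+x$ for a suitable $x\in\Z$.
\end{proof}

\section{Reduction to Three Configurations}\label{sec-red}

From now on, $G=C_2^2\oplus C_{2m}\oplus C_{2n}$, $K=2G$ and $Q=G/K\cong\F_2^4$. Note that $\D^*(G)=2d+5$. Given a finite family $(x_u)_{u\in R}$ in $G$ with sum in $K$, write $\sigma(Z)=\sum_{u\in Z}x_u$ for $Z\subseteq R$. A \textbf{word} is a nonempty set $Z$ with $\sigma(Z)\in K$, and it is \textbf{proper} if $Z\neq R$.

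A \textbf{configuration of defect $j$} consists of a nonempty set $R\subseteq Q\setminus\{0\}$, a representative $x_u\in G$ of each $u\in R$, and a sequence $W$ over $K$ of length $d-j$, such that $W$ and the $x_u$ together form a minimal zero-sum sequence. Then $\sigma(Z)\in H(W)$ for each proper word $Z$. A partition of $R$ into words has at most $j+1$ parts, and if it has exactly $j+1$, then $W$ is extendable. We may \emph{absorb} a proper word by deleting it from $R$ and appending its sum to $W$, which lowers the defect by one.

The next lemma is van Emde Boas's argument from rank three; the identity it uses also appears in \cite{PRT}.

\begin{lemma}\label{lem-fano}
If $j=1$, then $R$ does not contain six elements of a subgroup of order eight.
\end{lemma}

\begin{proof}
Six such elements contain four words of size three and three words of size four, and each element lies in two words of either size. Theorem \ref{thm-nu} gives $4\gamma=3\gamma$, a contradiction.
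\end{proof}

\begin{proposition}\label{prop-red}
If $\D(G)>\D^*(G)$, then there is a configuration with $W$ extendable and $|R|=2j+6$ of one of the following types.
\begin{itemize}
\item[1.] $j=1$, $R$ is an affine hyperplane, and the configuration is obtained from a minimal zero-sum sequence $U$ of length $2d+6$ without terms in $K$ by pairing terms congruent modulo $K$.
\item[2.] $j=2$, and $R$ is the edge set of the complete graph on five vertices, the words being the nonempty subgraphs with all degrees even.
\item[3.] $j=3$, and $R$ is the complement in $Q$ of a subgroup of order four.
\end{itemize}
\end{proposition}

\begin{proof}
By merging terms, we obtain a minimal zero-sum sequence $U$ of length $2d+6$. Let $z$ of its terms lie in $K$. Pair off the terms in each nonzero class of $Q$, leaving one term $x_u$ in each class $u$ of odd multiplicity. Let $R$ be the set of these classes, and let $W$ consist of the sums of the pairs and the $z$ terms from $K$. Then $|W|=d-j$ with $j=(|R|-z)/2-3$. As $\D(K)=d+1$, we have $R\neq\emptyset$, whence $j\geq 0$ and $|R|\geq 6>\D(Q)$. Thus $R$ splits into two words, and so $j\geq 1$ and $|R|\geq 8+z$.

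The multiplicities modulo two form a function on $Q$ orthogonal to all affine functions. By the duality of Reed--Muller codes, it equals $z+\rho$ for a quadratic form $\rho$. In suitable coordinates \cite[Chapters 13 and 15]{MS}, $\rho$ is one of
$$0,\quad u_1u_2,\quad u_1u_2+u_3u_4,\quad u_1,\quad u_1u_2+u_3,\quad \rho_-,\quad u_1u_2+u_1+u_2,$$
which take the value $1$ exactly $0,\,4,\,6,\,8,\,8,\,10,\,12$ times. Here $\rho_-$ is the elliptic form, given by half the weight on the even-weight vectors of $\F_2^5$.

Suppose $z$ is odd, so that $R$ consists of the nonzero zeros of $\rho$ and $|R|\in\{9,11,15\}$. If $|R|=9$, then $R$ is the set of $2\times 2$ matrices of rank one. It splits into three words according to column space, although $j=1$. If $|R|=11$, then $R$ is the union of the seven nonzero vectors with $u_1=0$, which split into two words, and a word of size four. Hence $j=2$, and absorbing the last word contradicts Lemma \ref{lem-fano}. If $|R|=15$, then viewing $Q$ as $\F_4^2$ splits $R$ into five words of size three. Hence $j=4$, and absorbing one of them gives type 3.

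Suppose $z$ is even, so that $R=\rho^{-1}(1)$. If $|R|=8$, then $z=0$ and $j=1$. The form $u_1$ gives type 1, while for $u_1u_2+u_3$, six elements of $R$ satisfy $u_1+u_2+u_3=0$, contrary to Lemma \ref{lem-fano}. If $|R|=10$, then $R$ splits into two triangles and a four-cycle, giving type 2. If $|R|=12$, then $R$ splits into four words, giving type 3.
\end{proof}

In type 3, $R$ is the union of three cosets $R_1,R_2,R_3$, each of them a word. We identify each with $E=\F_2^2$ so that the words of size three, called \textbf{lines}, are the triples $(a,b,c)\in R_1\times R_2\times R_3$ with $a+b+c=0$. Each point lies on four lines. The other minimal words are the $R_i$, the \textbf{planes} $L\sd L'$ with $L,\,L'$ distinct intersecting lines, and the sets $L\sd R_i$. A \textbf{spread} is a partition of $R$ into four lines. The sixteen lines form a $4\times 4$ array whose rows and columns are spreads.

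\section{The case $m\nmid 6$}\label{sec-gen}

We begin with characteristic two.

\begin{lemma}\label{lem-two}
For a configuration with $|R|=2j+6$, no function $f:K\to\F_2$ of degree at most $j$ with $f(0)\neq 0$ vanishes on $H(W)$.
\end{lemma}

\begin{proof}
Extend $f$ by zero to $G$, and then linearly to $\F_2[G]$. Writing $I_K$ and $I_G$ for the augmentation ideals, $f$ vanishes on $I_K^{j+1}\F_2[G]$. This ideal contains $I_G^{2j+5}$, because $I_G$ has four generators whose squares lie in $I_K$. But $f$ takes the value $f(0)$ on the product of any $2j+5$ of the factors $1+X^{x_u}$.
\end{proof}

Now let $p$ be odd. A \textbf{separator} of degree $j$ for a family $(x_u)_{u\in R}$ consists of a $p$-group $P$ of rank at most two, elements $\overline x_u\in P$, and a function $f:P\to\F_p$ of degree at most $j$, such that $F(Z)=f(\sum_{u\in Z}\overline x_u)$ vanishes on all proper words and $F(\emptyset)=1$. When $q$ is odd, $K\to K/qK$ extends to $G$, so Proposition \ref{prop-poly} provides separators. The $j$-fold difference $\Phi(y_1,\ldots,y_j)=\Delta_{y_1}\cdots\Delta_{y_j}f$ is a symmetric multilinear form on $V=P/pP$.

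Expand $F(Z)=\sum_{T\subseteq R}c_T(-1)^{|T\cap Z|}$. Then $c_T=0$ for $|T|>j$, and $(-2)^jc_T=\Phi((\overline x_u)_{u\in T})$ for $|T|=j$. The words and the empty set form a binary code $\mathcal Z$, whose dual $\mathcal Z^\perp$ consists of the sets $\{u:\chi(x_u)=1\}$ with $\chi\in\operatorname{Hom}(Q,\F_2)$. Summing $(-1)^{|T\cap Z|}F(Z)$ over $\mathcal Z$ gives
\begin{equation}\label{eq-fourier}
|\mathcal Z|\sum_{D\in\mathcal Z^\perp}c_{T\sd D}=1+(-1)^{|T|}F(R)\quad\mbox{for all $T\subseteq R$.}
\end{equation}

\begin{lemma}\label{lem-far}
If some $T$ satisfies $|T\sd D|\geq j+2$ for all $D\in\mathcal Z^\perp$, then there is no separator of degree $j$. In particular, type 2 has no separator of degree two.
\end{lemma}

\begin{proof}
Applying \eqref{eq-fourier} to $T$, and to $T$ with one element removed, gives $1+F(R)=1-F(R)=0$, which is impossible. In type 2, the members of $\mathcal Z^\perp$ are cuts and have at most six edges, so we take $T=R$.
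\end{proof}

\begin{proposition}\label{prop-type1}
Type 1 does not occur for any $m\geq 2$.
\end{proposition}

\begin{proof}
For even $m$, use Proposition \ref{prop-poly} with $q=2$ and Lemma \ref{lem-two}. Otherwise, let $p\mid m$ be an odd prime, and work with images in $V=K/pK$. We are free to choose which terms of $U$ stay unpaired. Unless all terms of $U$ have the same image, we arrange that the $x_u$ do not all have the same image.

Let $w=y+y'$ be any term of $W$, where $y,\,y'$ are terms of $U$ in the class $v\in Q$. Deleting $w$ leaves an extendable sequence of defect two. Proposition \ref{prop-poly} with $q=p$ thus gives a separator $f$ of degree two for the family consisting of $y$, $y'$ and the $x_u$. If $v\notin R$, take $u\in R$ and let $T$ index $y,\,y',\,x_u,\,x_{u+v}$. Then $|T\sd D|=4$ when $D$ comes from a character with $\chi(v)=1$, and $|T\sd D|\in\{4,8\}$ otherwise, contrary to Lemma \ref{lem-far}. Hence $v\in R$.

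Let $\lambda=\Phi(w,\cdot)$. For a proper word of $R$ with sum $t$, we have $\lambda(t)=f(w+t)-f(w)-f(t)+f(0)=1$, and so $\lambda(\sigma(R))=2$. The sums of the seven words of size four through $u$ add up to $4x_u+3\sigma(R)$, whence $\lambda(x_u)=1/4$ for all $u\in R$. The same $f$ serves when the roles of $y,\,y',\,x_v$ are permuted. Thus $\Phi(y+y',x_v)=\Phi(y+x_v,y')=\Phi(y'+x_v,y)=1/4$, giving $\Phi(y,y')=1/8$ and $\Phi(y-y',x_v)=0$. Likewise, $\Phi(y+x_v,x_u)=\Phi(y'+x_v,x_u)$ gives $\Phi(y-y',x_u)=0$ for $u\neq v$.

If two of the $x_u$ differ in $V$, then they span $V$. In this case, $\lambda$ does not depend on $w$, and $\Phi(y,\cdot)=\Phi(y',\cdot)=\lambda/2$, so that $\lambda(y)=\lambda(y')=1/4$. Hence $\lambda=1/4$ on every term of $U$. This also holds when all terms have the same image. As $\sigma(U)=0$, it follows that $p$ divides $|U|=2m+2n+2$, which is false.
\end{proof}

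\begin{proposition}\label{prop-cubic}
Type 3 has no separator of degree three.
\end{proposition}

\begin{proof}
Besides $\emptyset$, the code $\mathcal Z^\perp$ contains the three sets $R\setminus R_i$ and twelve sets meeting each $R_i$ in two points. Taking $T=R_1$ in \eqref{eq-fourier} gives $F(R)=-1$. After rescaling $\Phi$, it follows that, for each triple $T$, the values of $\Phi$ on the triples of the form $T\sd D$ add up to $1$. For $D\neq\emptyset$, the set $T\sd D$ is a triple only if $|D|=6$ and $T\subseteq D$. This never happens when $T$ is a line or lies in some $R_i$. When $T=(a,b,c)$ with $a+b+c\neq 0$, it yields the two triples $(a+e,b+e,c+e)$ with $e\notin\{0,a+b+c\}$, while $e=a+b+c$ gives a line. Therefore
\begin{gather}
\Phi=1\mbox{ on every line and on every triple contained in some $R_i$},\label{eq-one}\\
\sum_{e\in E}\Phi(\overline x_{a+e},\overline x_{b+e},\overline x_{c+e})=2\quad\mbox{for all $(a,b,c)\in R_1\times R_2\times R_3$}.\label{eq-orbit}
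\end{gather}
Let $\chi_0=1,\chi_1,\chi_2,\chi_3$ be the $\pm1$-valued characters of $E$. In $V$, write $\overline x_a=\sum_i\chi_i(a)\va_i$ on $R_1$, define $\vb_i$ and $\vc_i$ similarly on $R_2$ and $R_3$, and set $[ijk]=\Phi(\va_i,\vb_j,\vc_k)$. Comparing coefficients in \eqref{eq-orbit}, and then in \eqref{eq-one} for lines, we find for $\{i,j,k\}=\{1,2,3\}$ that
\begin{gather}
[000]=\tfrac12,\qquad [0ii]=[ijk]=0,\qquad [111]+[222]+[333]=\tfrac12,\label{eq-F1}\\
[i00]+[kjj]+[jkk]=0,\qquad [0kj]+[k0i]+[ji0]=0,\label{eq-F2}
\end{gather}
along with the equations obtained by permuting the three positions. We may assume $[111]\neq 0$.

\subsection*{Claim B} $[322]=0$.

\smallskip
Suppose otherwise. The nonzero functionals $\Phi(\cdot,\vb_1,\vc_1)$ and $\Phi(\cdot,\vb_2,\vc_2)$ both vanish at $\va_0\neq 0$. Since $\dim V\leq 2$, they are proportional, so $[311]$ and $[122]$ are nonzero. As $[312]=[321]=0$, the pairs $(\vb_1,\vb_2)$ and $(\vc_1,\vc_2)$ are bases of $V$, and so is $(\va_3,\va_0)$. Write
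$$\va_1=\kappa\va_3+\eta\va_0,\quad \vb_0=r_1\vb_1+r_2\vb_2,\quad \vc_0=s_1\vc_1+s_2\vc_2,\quad \vb_3=z_1\vb_1+z_2\vb_2.$$
Then $[112]=\eta[012]$ and $[121]=\eta[021]$. From $[101]=[110]=0$, we get $r_1[111]=-r_2[121]$ and $s_1[111]=-s_2[112]$. Consequently,
$$\tfrac12=[000]=r_1s_2[012]+r_2s_1[021]=-2\eta r_2s_2[012][021]/[111],$$
and every factor on the right is nonzero. The equations $[132]=0$ and $\kappa[330]=0$ read
$$z_1[112]+z_2[122]=0\quad\mbox{and}\quad s_2\big(-z_1[112]+z_2[122]\big)=0.$$
Thus $\vb_3=0$, and $\vc_3=0$ by symmetry. Now \eqref{eq-F2} gives $[021]=-[203]-[130]=0$, a contradiction. This proves Claim B.

\smallskip
The claim persists when we permute positions or interchange $2$ and $3$. Hence \eqref{eq-F2} yields $[100]=[010]=[001]=0$, and the only nonzero brackets with entries in $\{0,1\}$ are $[000]$ and $[111]$. In particular, $(\va_0,\va_1)$, $(\vb_0,\vb_1)$ and $(\vc_0,\vc_1)$ are bases. The nonzero symmetric form $\Phi(\va_0,\cdot,\cdot)$ has both $\vb_1$ and $\vc_1$ in its radical, so they are proportional. In the same way, $\va_i,\vb_i,\vc_i$ are proportional for both $i=0$ and $i=1$. If $\lambda,\,\mu$ are the coordinates for the basis $(\va_0,\va_1)$, then
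$$\Phi(y,y',y'')=s\,\lambda(y)\lambda(y')\lambda(y'')+t\,\mu(y)\mu(y')\mu(y'')\quad\mbox{with $st\neq 0$}.$$
By \eqref{eq-F1} and \eqref{eq-F2}, we now have $[0jk]=0$, that is, $\lambda(\vb_j)\lambda(\vc_k)=0$, for all $j,k\in\{2,3\}$. The same holds for the other pairs of positions. Thus $\lambda(\overline x_u)$ is constant on two of the cosets, say $R_2$ and $R_3$.

The four values of $\mu$ on $R_2$ have sum $4\mu(\vb_0)=0$, and by \eqref{eq-one}, any three of them have the same product. If none were zero, they would all be equal, which is impossible. So $\mu(\overline x_b)=0$ for some $b\in R_2$. The lines through $b$ give $s\lambda(\overline x_a)\lambda(\vb_0)\lambda(\vc_0)=1$ for all $a\in R_1$. Averaging over $a$ yields $[000]=1$, contrary to \eqref{eq-F1}.
\end{proof}

By Proposition \ref{prop-poly} and the results of this section, type 2 cannot occur if a prime power $q\geq 3$ divides $m$, and type 3 cannot occur if a prime power $q\geq 4$ divides $m$. This leaves type 2 with $m=2$, and type 3 with $m\in\{2,3,6\}$.

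\section{The case $m\mid 6$}\label{sec-small}

Fix a $q$-decomposition of $W$, with $q=2$ if $m=2$ and $q=3$ otherwise. If $\delta=0$, then Proposition \ref{prop-poly} still applies and we conclude as before, so assume $\delta\geq 1$. In this section, classes are taken modulo $K'=qK$, and the class of a word is that of its sum. A \textbf{block} is a nonempty selection from the $x_u$ and the terms of $W_0$ with sum in $K'$. Since $\D(K')=|W_1|+\delta+1$,
\begin{equation}\label{eq-blocks}
\mbox{a partition of all these terms into blocks has at most $\delta+1$ parts.}
\end{equation}
When $\delta=1$, the sum of every proper block has $\Lambda$-value $\gamma$.

\begin{proposition}\label{prop-m2}
Types 2 and 3 do not occur when $m=2$.
\end{proposition}

\begin{proof}
The terms of $W_0$ have distinct nonzero classes in $K/K'\cong C_2^2$. By \eqref{eq-length}, there are three cases.

\subsection*{Case 1} $j=2$, $\delta=1$ and $W_0=e_1\bdot e_2$. Put $e_3=e_1+e_2$. By \eqref{eq-blocks}, the words in any partition of $R$ into two triangles and a four-cycle have nonzero classes. These are then $e_3,e_i,e_i$ in some order, for some $i\in[1,3]$. If $t,\,t'$ are the sums of two of these words of class $e_i$, then $t+t'$, $t+e_i$ and $t'+e_i$ are sums of proper blocks, whence $2\Lambda(e_i)=\gamma$. Thus the three values of $i$ cannot all occur.

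The ten triangles have total sum $3\sigma(R)\equiv e_3$, so the numbers of triangles of classes $e_1$ and $e_2$ are both odd. Hence $i=1$ and $i=2$ occur, and $i=3$ does not. Joining edge-disjoint triangles gives the Petersen graph. In it, the triangles of class $e_3$ form an independent set of even size that separates class $e_1$ from class $e_2$. The Petersen graph is $3$-connected with independence number four, so this set has size four. Its complement then consists of three disjoint edges, making the number of triangles of class $e_1$ even, a contradiction.

\subsection*{Case 2} $j=3$, $\delta=2$ and $W_0=e_1\bdot e_2\bdot e_3$. Here $W_0$ is a block, with sum $\tau$ say. Since $K'$ is cyclic, the sums in any partition into three blocks and the terms of $W_1$ all equal one generator of $K'$. By \eqref{eq-blocks}, the lines of a spread form two pairs, each with a common nonzero class. Thus $\tau$ generates $K'$, $\sigma(R)=2\tau$ and $H(W_1)=\{\tau,2\tau\}$. Exchanging a line $L$ of class $e_i$ with the term $e_i$ shows that $\sigma(L)=e_i$, and then $2e_i=\tau$. As $2e_1+2e_2+2e_3=2\tau$, we may assume that no line has class $e_3$. If both other classes occur, then $2e_3=0$.

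The four lines through $u\in R_i$ have total sum $\sigma(R)-\sigma(R_i)+4x_u$, and $4x_u\in K'$. Hence $\sigma(R_i)\equiv\epsilon_ie_3$ with $\epsilon_i\in\{0,1\}$, where $\epsilon_i=1$ requires $2e_3=0$. In either case, $\sigma(R_i)+\epsilon_ie_3$ and $\sigma(R_i)+\epsilon_ie_3+\tau$ are sums of proper blocks and lie in $H(W_1)$. So $\sigma(R_i)=\tau+\epsilon_ie_3$. Since $\sum_i\epsilon_i$ is even, we get $\sigma(R)=3\tau$, a contradiction.

\subsection*{Case 3} $j=3$, $\delta=1$ and $W_0=e$. Call a word \emph{even} if its class is $0$ or $e$. The sum of a proper even word has $\Lambda$-value $\gamma$ or $\gamma-\Lambda(e)$, respectively. By \eqref{eq-blocks}, two disjoint even words that do not cover $R$ both have class $e$. Their union is then a block, which forces $2\Lambda(e)=\gamma$.

Doubling induces a surjection $Q\to K/K'$, whose fiber over $e$ has four nonzero elements. So some $u\in R$, say $u\in R_3$, has $2x_u\equiv e$. Let $M=K+\la x_u\ra$, and choose $e^*\in K$ with $M/K'=\la x_u\ra\oplus\la e^*\ra\cong C_4\oplus C_2$. The \emph{parity} of an element of $M$ is its coefficient of $e^*$. An element of $M\setminus K$ also has a \emph{sign}, namely its coefficient $\pm1$ of $x_u$.

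Split $R\setminus\{u\}$ into five parts: the four pairs $L\setminus\{u\}$ with $L$ a line through $u$, and the triple $R_3\setminus\{u\}$. Each has sum in $M\setminus K$. A \emph{switch} is an unordered splitting of a part into two possibly empty subsets. Name them lower and upper so that the upper sum minus the lower sum, called the \emph{step}, has positive sign. A \emph{frame} is a choice of one switch on each part such that the union $Y$ of the lower subsets has sum in $M$.

In $Q/\la u\ra$, the triple maps onto the nonzero elements of a subgroup of order four, and the pairs map to the four elements outside it. Hence there are eight frames: the trivial one, which divides no part; one dividing exactly the four pairs; and six dividing two pairs and the triple. Each switch on a pair occurs in four frames. Each switch on the triple occurs in two, and the four lower subsets of the triple have total sum in $M$. The eight elements $\sigma(Y)$ therefore add up to an element of $4G+2M$. So an even number of them have parity zero.

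Since $\sigma(R\setminus\{u\})$ has parity zero, the five parts can be grouped into two couples, each of constant parity, and a fifth part of parity zero. The unions of the couples are disjoint even words. Thus $2\Lambda(e)=\gamma$, and both unions have class $e$, meaning that the parts within each couple have the same sign. In the trivial frame, $Y$ is the union of the parts of negative sign, so $\sigma(Y)$ has parity zero.

It follows that $\sigma(Y)$ also has parity zero for some nontrivial frame. Among its five steps, choose two disjoint couples, each of constant parity. The steps in each couple add up to class $e$. Moving neither, one or both couples to their upper subsets gives sets with $\sigma(Y_{00})+\sigma(Y_{11})=\sigma(Y_{10})+\sigma(Y_{01})$. After adjoining $u$ to all four if necessary, these are even words, and they are proper because some pair is divided. Those on one side of the equation have class $0$, and those on the other have class $e$. Hence $2\Lambda(e)=0$, contradicting $\gamma\neq 0$.
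\end{proof}

For the last case, we need to recognize linear functions on the words of type 3. A \textbf{basic relation} is a quadruple of proper words $(Z_1,Z_2;Z_3,Z_4)$ of one of two kinds:
\begin{itemize}
\item[(a)] $\{Z_1,Z_2\}$ and $\{Z_3,Z_4\}$ are partitions of the same proper word;
\item[(b)] $(L',L\sd L'';L'',L\sd L')$, where $L,L',L''$ are distinct concurrent lines.
\end{itemize}
In both cases, $\sigma(Z_1)+\sigma(Z_2)=\sigma(Z_3)+\sigma(Z_4)$.

\begin{lemma}\label{lem-linear}
Let $c$ be an integer-valued function on words with $c(Z_1)+c(Z_2)=c(Z_3)+c(Z_4)$ for all basic relations. Suppose the values of $c$ add up to $c(R)$ on every partition of $R$ into two words, and on some partition into three. Then there are $c_u\in\frac12\Z$ with $c(Z)=\sum_{u\in Z}c_u$ for all words $Z$.
\end{lemma}

\begin{proof}
By (a), two partitions into three words have the same total if they share a part. All partitions containing a line are linked in this way through the array of spreads. Any other partition contains a plane, which is disjoint from some line, or equals $\{R_1,R_2,R_3\}$, which shares a part with a partition containing a plane. So all totals equal $c(R)$, and $c$ is additive on disjoint words.

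By (b), the number $2c_u=c(L)+c(L')-c(L\sd L')$ is the same for all distinct lines $L,L'$ through $u$. Let $D(Z)=c(Z)-\sum_{u\in Z}c_u$, so that $D(L\sd L')=D(L)+D(L')$. Two intersecting lines span a subspace containing four lines, and $L_1\sd L_2=L_3\sd L_4$ however these are numbered. Hence $D$ has a constant value $\tau$ on lines. It equals $2\tau$ on planes, and $4\tau$ on both $R$ and $R\setminus R_i$. So $D(R_i)=0$ for all $i$, whence $\tau=0$. Finally, the complement of $L\sd R_i$ is a disjoint union of a line and a plane. Thus $D$ vanishes on all minimal words.
\end{proof}

\begin{proposition}\label{prop-m3}
Type 3 does not occur when $m\in\{3,6\}$.
\end{proposition}

\begin{proof}
We will build a separator over $C_3\oplus C_9$. Let $V=K/K'\cong\F_3^2$. By \eqref{eq-length}, $\delta=1$ and $|W_0|=4$. By construction, the image of $W_0$ in $V$ has no nonempty zero-sum of length at most three. Four nonzero vectors in distinct directions always contain a zero-sum triple, so some class is repeated. It follows that $W_0=e\bdot e'\bdot w\bdot w'$, where $e\equiv e'$, $(e,w)$ is a basis of $V$, and $w'$ is congruent to $w$, $w+e$ or $e-w$. In particular, every element of $K$ has a completion. By a completion of a word, we mean one of its sum. Since $\D(V)=5$, \eqref{eq-blocks} shows that
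\begin{equation}\label{eq-short}
\mbox{completions of lines have length $\geq 2$, and those of planes are nonempty.}
\end{equation}

We now lift the classes of the four terms to $\Z^2$, for a suitable identification $V=\Z^2/3\Z^2$. Set $\iota(e)=\iota(e')=(1,0)$, define $\iota(w)$ and $\iota(w')$ as below, and extend $\iota$ additively to subsequences. Only completions of proper words are considered.
\begin{itemize}
\item[(i)] If $w'\equiv w$, let $\iota(w)=\iota(w')=(0,1)$.
\item[(ii)] If $w'\equiv w+e$, and no completion consists of one of $e,e'$ and one of $w,w'$, let $\iota(w)=(1,1)$ and $\iota(w')=(-1,1)$. The only possible completions with exactly one of $w,w'$ are then $w$ and $w'\bdot e\bdot e'$.
\item[(iii)] If $w'\equiv w+e$ and (ii) does not apply, let $\iota(w)=(0,1)$ and $\iota(w')=(1,1)$.
\item[(iv)] If $w'\equiv e-w$, let $\iota(w)=(0,1)$ and $\iota(w')=(1,-1)$. Here $W_0$ is a block, so no proper word has class $0$. As $\D(C_3)=3$, some proper union of lines from a spread has class $\pm e$.
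\end{itemize}
There is a homomorphism $\widetilde\Lambda:\Z^2\to\QZ$ with $\Lambda(\sigma(A))=\widetilde\Lambda(\iota(A))$ for all completions $A$. Indeed, the relations among the four lifts are generated by $e-e'$ together with, respectively, $w-w'$, $w-w'-e-e'$, $w+e-w'$ or $w+w'-e$. The first generator can be involved in an integer combination of completions only if some completion contains exactly one of $e,e'$. In (i) and (ii), the same applies to the second generator and $w,w'$. In these events, and always in (iii) and (iv), the generator is a difference of two completions of one word, and \eqref{eq-Lambda} shows that $\Lambda$ annihilates it.

For a proper word $Z$, let $\iota(Z)$ be the lift of a completion. The \emph{error} of a basic relation is $\frac13(\iota(Z_1)+\iota(Z_2)-\iota(Z_3)-\iota(Z_4))\in\Z^2$. The \emph{carry} of a partition of $R$ into three words is $\frac13(\iota(Z_1)+\iota(Z_2)-\iota(Z_1\cup Z_2))\in\Z^2$. By \eqref{eq-Lambda}, the homomorphism $\mu=3\widetilde\Lambda$ sends errors to $0$ and carries to $\gamma$.

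\subsection*{Claim C} There are a linear form $b:\Z^2\to\Z$ and a carry $\epsilon$ such that $b(\iota(Z))$ does not depend on the chosen completion, $b$ vanishes on all errors, and $3\nmid b(\epsilon)$. In (iv), we may take $\epsilon=(1,0)$.

\smallskip
The lift $\iota(Z)$ is ambiguous only in (iii), when $Z$ has the completions $w$ and $w'\bdot e\bdot e'$. If such a word exists, then $\mu(1,0)=0$. The second coordinates of errors and carries lie in $[-1,1]$, so we may take $b$ to be the second coordinate. Assume now that there is no such word.

In (i) and (ii), all $\iota(Z)$ lie in $[0,2]^2$. Errors then lie in $[-1,1]^2$ and carries in $[0,1]^2$. In (iii), all $\iota(Z)$ lie in
$$\{(0,0),(1,0),(2,0),(1,1),(2,1),(1,2),(2,2),(3,2)\}.$$
On this set, each of the forms $x$ and $x-y$ has a range of length three, and attains its extremes at single points whose second coordinates differ by two. Hence carries again lie in $[0,1]^2$, and nonzero errors are among $\pm(1,0),\pm(0,1),\pm(1,1)$. In (iv), all $\iota(Z)$ lie in the image of this set under $y\mapsto 1-y$, so nonzero errors are among $\pm(1,0),\pm(0,1),\pm(1,-1)$. Moreover, in (iv) there is a partition with $Z_1$ of class $\pm e$. Its carry is $(0,0)$ or $(1,0)$, and therefore is $(1,0)$. In all cases, we have a carry $\epsilon\in[0,1]^2$.

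Suppose two errors are linearly independent. As $\mu\neq 0$, they do not generate $\Z^2$. So they are $\pm(1,1)$ and $\pm(1,-1)$, we are in (i) or (ii), and $\mu(x,y)=(x+y)/2$. Every carry then has coordinate sum $1$, so errors of kind (a), being differences of carries, have coordinate sum $0$. By \eqref{eq-short}, the coordinate sum of $\iota(Z)$ lies in $[2,4]$ for lines and in $[1,4]$ for planes. Errors of kind (b) thus have coordinate sum at most $5/3$ in absolute value. So $\pm(1,1)$ is not an error, a contradiction.

All errors are therefore multiples of one vector $v\in[-1,1]^2$, which can be taken linearly independent of $\epsilon$ because $\mu(\epsilon)\neq 0$. Then $b=\det(v,\cdot)$ has $|b(\epsilon)|\in\{1,2\}$, proving Claim C.

\smallskip
Put $k=b(\epsilon)$, $c(R)=6k-b(\iota(W_0))$, and $c(Z)=3k-b(\iota(Z))$ for proper words $Z$. Complementary words have complementary completions, so Lemma \ref{lem-linear} applies and provides numbers $c_u$. The form $b$ induces a nonzero functional on $V$. Let
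$$P=\{(y,t)\in V\oplus\Z/9\Z:\;t\equiv b(y)\bmod 3\}\cong C_3\oplus C_9.$$
Since $c(Z)\equiv b(\sigma(Z))\pmod 3$ and $2x_u=\sigma(L)+\sigma(L')-\sigma(L\sd L')$, the elements $\overline x_u=(x_u,c_u)$ lie in $P$. Let $W^*$ be the sequence over $P$ consisting of $(y,b(\iota(y)))$ for the four terms $y$ of $W_0$, together with $z=(0,3k)$.

The sum in $P$ of a proper word and any of its completions is $z$. The only possible nonempty completion of $0$ is $W_0$ in (iv), and its sum in $P$ is also $z$. As $z$ has order three, $W^*$ is zero-sum free, and the sums of all proper words lie in $H(W^*)$. Since $z\in 3P$, we have $1-X^z\in I^3$. The product of $1-X^y$ over the terms of $W^*$ thus lies in $I^7=I^{\dd(P)-3}$. Lemma \ref{lem-deg} now gives a separator of degree three, contrary to Proposition \ref{prop-cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The case $m=1$ is known \cite{Ba,vEB} (see also \cite[Proposition 2.2]{GY}). Let $m\geq 2$, and suppose $\D(G)>\D^*(G)=2m+2n+1$. Proposition \ref{prop-red} gives a configuration of type 1, 2 or 3. Section \ref{sec-gen} excludes all but type 2 with $m=2$ and type 3 with $m\in\{2,3,6\}$, and these are excluded by Propositions \ref{prop-m2} and \ref{prop-m3}.
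\end{proof}

Corollary \ref{cor-rank} combines Theorem \ref{thm-main} with the known results for rank at most two and for $C_2\oplus C_{2m}\oplus C_{2n}$. Corollary \ref{cor-iff} then follows from \cite[Theorem 3.1]{GLP} and the inequality $\D(C_2\oplus G)\geq\D(G)+1$.

\end{document}
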